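\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathfrak F}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bW}{\mathbb W}
\newcommand{\bS}{\mathbb S}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{The Sharp Constant in the Many Particle Hardy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the Hardy inequality for $N$ particles in
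$\R^d$, $d\ge3$. We prove that it has a complete asymptotic expansion in
powers of $1/N$, and we express the first correction to the mean-field value
through a regularized determinant. We also give explicit lower bounds which
improve those of M.~and T.~Hoffmann-Ostenhof, Laptev and Tidblom for every
$d\ge3$ and every $N\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

For one particle in $\R^d$, $d\ge3$, Hardy's inequality is the bound
\[
\int_{\R^d}|\nabla u|^2dx\ge\frac{(d-2)^2}{4}\int_{\R^d}\frac{|u|^2}{|x|^2}\,dx .
\]
For $N$ particles we write $X=(x_1,\dots,x_N)\in\R^{dN}$ and
$r_{ij}=|x_i-x_j|$. Let $\C(d,N)$ be the largest constant such that
\begin{equation}\label{hardy}
\int_{\R^{dN}}|\nabla u|^2dX\ge\C(d,N)\int_{\R^{dN}}V|u|^2dX,
\qquad V=\sum_{i<j}\frac1{r_{ij}^2},
\end{equation}
for all $u\in H^1(\R^{dN})$. One has $\C(d,2)=(d-2)^2/2$. The main theorem of
M.~and T.~Hoffmann-Ostenhof, Laptev and Tidblom \cite{HHLT} is the estimate
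\begin{equation}\label{old}
\C(d,N)\ge(d-2)^2\max\Bigg\{\frac1N,\
\frac1{1+\sqrt{1+\frac{3(d-2)^2}{2(d-1)^2}(N-1)(N-2)}}\Bigg\}.
\end{equation}
They also showed that $\C(d,N)\le\omega/(N-1)$, where
\begin{equation}\label{omega}
\omega=\inf_{\psi\in H^1(\R^d)}
\frac{2\|\nabla\psi\|^2\|\psi\|^2}{D(|\psi|^2,|\psi|^2)},\qquad
D(f,g)=\iint\frac{f(x)g(y)}{|x-y|^2}\,dx\,dy .
\end{equation}
Lundholm \cite{Lun} recovered \eqref{old} from ground state representations,
and Kinzebulatov \cite{Kin} connected \eqref{hardy} with systems of attracting
diffusions. Frank, T.~Hoffmann-Ostenhof, Laptev and Solovej \cite{FHLS} proved
that the upper bound is asymptotically correct:
\begin{equation}\label{fhls}
\frac{\omega}{\C(d,N)}=N+O(N^{2/d}).
\end{equation}

We prove two results. The first determines $\C(d,N)$ up to an error smaller
than any power of $1/N$. In every dimension $d\ge3$,
\[
\frac{\omega}{\C(d,N)}\sim N+b_0+\frac{b_1}{N}+\frac{b_2}{N^2}+\cdots ,
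\]
with a closed formula for $b_0$. The proof is in Section \ref{proof1}. The
second is an explicit inequality which is strictly stronger than \eqref{old}
for all $N\ge3$. It is proved in Section \ref{proof2}.

The closest result to the first one is due to Bo\ss mann, Petrat and Seiringer
\cite{BPS}, who built on the Bogoliubov theory of \cite{Sei,LNSS}. They expand
the low eigenvalues of trapped bosons to all orders, for interactions $v$ of
positive type with $v^2\le C(1-\Delta)$. In \eqref{hardy} the interaction is
attractive and only form bounded, and the coupling is critical. There is no
trap, and the minimizers of \eqref{omega} form a noncompact family, because of
translations and dilations. We use these symmetries to separate $d+1$ variables
exactly. We then construct a formal ground state to all orders and show, using
positivity, that its overlap with an almost exact ground state stays away from
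zero.

\section{Main results}

\subsection{The sharp constant to all orders}

Let $w(x)=|x|^{-2}$. Let $\ph$ be the positive radial minimizer of
\eqref{omega} with $\|\ph\|=\|\nabla\ph\|=1$; see Lemma \ref{hartree}. Put
\[
U=\omega\,w*\ph^2,\qquad h=-\Delta+1-U,\qquad
K(x,y)=\omega\,\ph(x)w(x-y)\ph(y).
\]
Then $h\ge0$, $h\ph=0$ and $\int U\ph^2=2$. We regard $K$ as an integral
operator on $L^2(\R^d)$ and define, for $t>0$,
\[
A_t=2\Big(\frac h{h^2+t^2}\Big)^{1/2}K\Big(\frac h{h^2+t^2}\Big)^{1/2}.
\]
This operator is compact, and $0\le A_t<1$ by Lemma \ref{hartree}(c). Let
\begin{equation}\label{beta}
\beta=\frac1{2\pi}\int_0^\infty\Tr\big(-\log(1-A_t)-A_t\big)\,dt .
\end{equation}

\begin{theorem}\label{main}
Let $d\ge3$. There are real numbers $b_0,b_1,\dots$, depending only on $d$,
such that for every $M\ge0$
\begin{equation}\label{expansion}
\frac{\omega}{\C(d,N)}=N+\sum_{j=0}^M\frac{b_j}{N^j}+O(N^{-M-1}),
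\qquad N\to\infty .
\end{equation}
The integral \eqref{beta} is finite, and
\begin{equation}\label{b0}
b_0=\beta-1\ge\frac{m}{\int(|x|^2-m)^2\ph^2dx}>0,\qquad
m=\int|x|^2\ph^2dx .
\end{equation}
\end{theorem}

\begin{remarks}\rm
\begin{enumerate}
\item Since $b_0>0$, the difference $\omega-N\C(d,N)$ is of exact order $1/N$.
\item Every $b_j$ is given by finitely many steps of the recursion
\eqref{recursion}. No logarithms or fractional powers of $N$ occur, even for
$d=3,4$, where $w$ is not locally square integrable.
\item We make no claim that the series converges.
\end{enumerate}
\end{remarks}

\subsection{Explicit bounds for every $N$}

\begin{theorem}\label{explicit}
For $d\ge3$ and $N\ge3$,
\begin{equation}\label{new}
\C(d,N)\ge\max\Bigg\{\frac{(d-1)(d-4+\sqrt3)}{N},\
\frac{(d-2)^2}{1+\sqrt{1+\frac{(d-2)^2}{(d-1)^2}N(N-2)}}\Bigg\}.
\end{equation}
The right side is strictly larger than that of \eqref{old}.
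\end{theorem}

\begin{remarks}\rm
\begin{enumerate}
\item For large $N$ the bound \eqref{new} behaves like $(d-1)(d-2)/N$.
\item For comparison, we show in Section \ref{proof2} that
\begin{equation}\label{upper}
\C(d,N)\le\min\Big\{\frac{(d-2)^2}2,\ \frac{d-2}{N}\Big(d-\frac2{N-1}\Big)\Big\}.
\end{equation}
Thus $0.488<\C(3,3)\le0.5$, whereas \eqref{old} gives $0.430$. In all
dimensions, $3\C(d,3)/(d-1)$ lies between $d-4+\sqrt3$ and $d-2$.
\item Neither theorem gives the exact value of $\C(d,N)$ for an individual
$N\ge3$.
\end{enumerate}
\end{remarks}

\section{Some auxiliary results}

The letters $c,C$ denote positive constants independent of $N$. The
coordinates of $x\in\R^d$ are $x^1,\dots,x^d$.

\subsection{The Hartree minimizer}

Let $L=h-2K$ and $\Lambda\ph=x\cdot\nabla\ph+\frac d2\ph$. Let $q$ be the
orthogonal projection onto $\ph^\perp$.

\begin{lemma}\label{hartree}
\begin{enumerate}
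\item[(a)] Exactly one minimizer $\ph$ of \eqref{omega} is positive, radial
and satisfies $\|\ph\|=\|\nabla\ph\|=1$. It is smooth and radially decreasing,
and it decays exponentially together with its derivatives.
\item[(b)] Let $\psi_k\ge0$ be a minimizing sequence with $\|\psi_k\|=1$ and
$\|\nabla\psi_k\|\to a>0$. After translations, a subsequence converges in
$H^1$ to $a^{d/2}\ph(a\,\cdot)$.
\item[(c)] We have $qLq\ge0$. The kernel of $qLq$ in $\ph^\perp$ is spanned by
$\pa_1\ph,\dots,\pa_d\ph$ and $\Lambda\ph$.
\end{enumerate}
\end{lemma}

We claim no novelty for this lemma. Uniqueness and nondegeneracy were proved
for $d=4$ in \cite{KLR}, and they are the subject of the recent preprints
\cite{GY,FLZ,XZZ}. We include a proof that covers all $d\ge3$. Its first step
follows the Perron--Frobenius argument of \cite{Len}, and its last step adapts
the nodal argument of \cite{FLS}.

\medskip\noindent\textbf{Proof.}
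Minimizing sequences as in (b) are compact up to translations. Every
nonnegative minimizer is positive, smooth, radially decreasing about a point,
and exponentially decaying. For these facts see
\cite[Theorems 1, 3, 4, Proposition 2.1 and the proof of Proposition 2.2]{MVS}.
The decay of the derivatives follows from the equation. It remains to prove
uniqueness and (c).

For any normalized radial minimizer, the first and second variations give
$h\ph=0$ and $L\ge0$ on $\ph^\perp$. Moreover
\begin{equation}\label{Lid}
L\pa_j\ph=0,\qquad L\Lambda\ph=-2\ph,\qquad L\ph=-2U\ph .
\end{equation}
As $\Lambda\ph\perp\ph$, part (c) will follow once we know that $\ker L$ is
spanned by the $\pa_j\ph$.

\emph{Step 1: odd functions.}
Let $E$ be the half-space $\{x^1>0\}$ or the quadrant $\{x^1>0,\ x^2>0\}$.
Consider real functions that are odd across each wall of $E$. If such a
function is nonnegative on $E$ and not zero, its convolution with $w$ is
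strictly positive on $E$. This holds because $w=\int_0^\infty e^{-s|x|^2}ds$
and Gaussians factorize. Let $f_\pm$ be the odd extensions of the positive and
negative parts of $f|_E$. Then $f_-\perp\ph$, so
\begin{equation}\label{PF}
0\le\langle f_-,Lf_-\rangle=-\langle f_-,Lf\rangle-2\langle f_-,Kf_+\rangle .
\end{equation}

For the half-space, \eqref{PF} shows that every odd solution of $Lf=0$ has one
sign on $E$. These solutions therefore form a line, spanned by $\pa_1\ph$. The
same holds in every direction. Hence an element of $\ker L$ orthogonal to all
$\pa_j\ph$ is invariant under all reflections, that is, radial.

For the quadrant take $f=\pa_1\pa_2\ph$. We have
$\pa_jU=2\omega\,w*(\ph\pa_j\ph)<0$ for $x^j>0$, and so
\[
Lf=\pa_1U\pa_2\ph+\pa_2U\pa_1\ph+2\omega\ph\,w*(\pa_1\ph\,\pa_2\ph)>0
\quad\text{on }E .
\]
By \eqref{PF}, $f\ge0$ on $E$. Hence
$\pa_1\pa_2U=2\omega\,w*(\ph f+\pa_1\ph\,\pa_2\ph)>0$ on $E$. Thus $U$ is a
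strictly decreasing and strictly convex function of $|x|^2$.

\emph{Step 2: a common radial problem.}
Let $\ph_1,\ph_2$ be normalized positive radial minimizers. Let
$\bar\ph,\bar U,\bar h$ be the averages of the corresponding objects, and put
$\bar Lf=\bar hf-2\omega\bar\ph\,w*(\bar\ph f)$. If $\ph_1\ne\ph_2$, let
$v=\ph_1-\ph_2$. If $\ph_1=\ph_2$, suppose that $v\ne0$ is a real radial
element of $\ker L$. With $\sigma=\bar\ph v$ we have in both cases
\begin{equation}\label{radial}
\bar Lv=0,\qquad\int\sigma=\int\bar U\sigma=0,\qquad
\bar L\ge0\ \text{ on }\bar\ph^\perp .
\end{equation}
In the second case this follows from \eqref{Lid}. In the first case, subtract
the two equations and note that $\sigma=\frac12(\ph_1^2-\ph_2^2)$, where
$\ph_1,\ph_2$ have the same mass and the same $D$-energy. Furthermore
\[
\langle f,\bar Lf\rangle=\tfrac12\langle f,(L_1+L_2)f\rangle
+\tfrac\omega2D(vf,vf).
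\]
So $\bar L\ge0$ on $\{\bar\ph,v\}^\perp$. Since $\bar Lv=0$ and
$v\perp\bar\ph$, this extends to $\bar\ph^\perp$.

We show that \eqref{radial} is impossible. Put $g=2\omega\,w*\sigma$, so that
$\bar hv=\bar\ph g$. We have $g\not\equiv0$ and
$\int g(\ph_1^2+\ph_2^2)=4\int\bar U\sigma=0$. So $g$ takes both signs. It
also vanishes at infinity, and hence is not monotone in $r=|x|$.

\emph{Step 3: $d\ge4$.}
Write $g=g_1-g_2$ with $g_1'=\min(g',0)$ and $g_2'=\min(-g',0)$. Both $g_i$
are bounded, nonincreasing and not constant. The operator $\bar h$ is
nonnegative, its essential spectrum is $[1,\infty)$, and its kernel is trivial
or spanned by $\bar\ph$. So it is coercive on $\bar\ph^\perp$, and it obeys the
maximum principle inside and outside any ball. Let $f_i\perp\bar\ph$ solve
$\bar hf_i=\bar\ph(g_i-c_i)$ with a constant $c_i$. Then $v=f_1-f_2$.

We claim that $M_i(r)=\int_{|x|<r}\bar\ph f_i$ is positive for $0<r<\infty$.
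Otherwise $M_i$ has a nonpositive minimum at some $b\in(0,\infty)$, and
$f_i(b)=0$. If $g_i(b)\ge c_i$, the maximum principle gives $f_i\ge0$ for
$r<b$. Then $M_i(b)\le0$ forces $f_i=0$ there, and $g_i(b)=c_i$. If
$g_i(b)\le c_i$, the same reasoning gives $f_i=0$ for $r>b$, and $g_i(b)=c_i$.
So both cases apply, $f_i=0$, and $g_i$ is constant. This contradiction proves
the claim.

Now $\bar\ph f_i$ is the divergence of the gradient field
$J_i=M_i(|x|)x/(|\bS^{d-1}||x|^d)$. Hence
$\tilde g_i=2\omega\,w*(\bar\ph f_i)$ satisfies
$\nabla\tilde g_i=2\omega(\Delta w)*J_i$. Here $-\Delta w$ equals
$4\pi^2\delta$ for $d=4$ and $2(d-4)|x|^{-4}$ for $d\ge5$. By reflection, as in
Step 1, $\tilde g_i'<0$ for $r>0$. Since $\tilde g_1-\tilde g_2=g$, it follows
that $\tilde g_1'<\min(g',0)=g_1'$. Therefore
\[
\langle f_1,\bar Lf_1\rangle=\int\bar\ph f_1(g_1-\tilde g_1)\,dx
=-\int_0^\infty M_1\,(g_1'-\tilde g_1')\,dr<0,
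\]
contrary to \eqref{radial}.

\emph{Step 4: $d=3$.}
For real $f\in H^1(\R^3)$ let
\[
F_f(x,t)=\int\frac{\bar\ph(y)f(y)}{|x-y|^2+t^2}\,dy,\qquad t\ge0 .
\]
This function is harmonic for $t>0$, and
$\int_{\R^4_+}\nabla F_f\cdot\nabla F=2\pi^2\int\bar\ph fF(\cdot,0)$ for
$F\in\dot H^1(\R^4_+)$. Consequently
\begin{align*}
Q(f,F)&:=\langle f,\bar hf\rangle-4\omega\int\bar\ph fF(\cdot,0)
+\frac\omega{\pi^2}\int_{\R^4_+}|\nabla F|^2\\
&=\langle f,\bar Lf\rangle+\frac\omega{\pi^2}\int_{\R^4_+}|\nabla(F-F_f)|^2,
\end{align*}
and $z=(v,F_v)$ lies in the kernel of the form $Q$. On the quadrant
$\{r\ge0,\ t\ge-1\}$ define a continuous function $\mathcal G$ by
$\mathcal G=F_v$ for $t\ge0$, and $\mathcal G=(1+t)F_v(r,0)-tv(r)$ for
$t\le0$.

We claim that $\{\mathcal G>0\}$ is connected. For a component $O$, obtain
$z_O\ne0$ from $z$ by keeping $v(r)$ where $(r,-1)\in O$, keeping $F_v$ on
$O$, and setting both to zero elsewhere. If $v(r)$ and $F_v(r,0)$ are both
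positive, then $(r,-1)$ and $(r,0)$ lie in the same component. So
$Q(z_O,z_{O'})=0$ for $O\ne O'$, and $Q(z_O)=-Q(z_O,z-z_O)\le0$. If there were
two components, some nonzero combination $(f,F)$ of $z_O$ and $z_{O'}$ would
have $f\perp\bar\ph$ and $Q(f,F)\le0$. By \eqref{radial}, $F=F_f$. But $F$
vanishes on the nonempty open set $\{F_v<0\}$. Being harmonic, it vanishes
identically, and then $f=0$. This proves the claim.

Likewise $\{\mathcal G<0\}$ is connected. By the Jordan curve theorem, the
signs of $\mathcal G$ at four consecutive boundary points of the quadrant
cannot alternate. In particular $v$ changes sign at most twice. It changes sign
at least twice, because $\int\sigma=\int\bar U\sigma=0$ and $\bar U$ is
strictly decreasing. So we may assume that $v$ has the sign pattern $+,-,+$,
with changes at $a<b$. Then $F_v(0,t)\ge0$ for all $t$. As
$t^4F_v(0,t)\to-\int|x|^2\sigma$, we get $\int|x|^2\sigma\le0$. On the other
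hand, let $\alpha-\alpha'|x|^2$ agree with $\bar U$ at $r=a$ and $r=b$. Then
$\alpha'>0$, and strict convexity gives
\[
0<\int(\bar U-\alpha+\alpha'|x|^2)\sigma=\alpha'\int|x|^2\sigma .
\]
This contradiction completes the proof. \hfill$\Box$

\subsection{Almost optimal configurations}

For a configuration $X$ of $k$ distinct points let
\[
\mu_X=\frac1k\sum_i\delta_{x_i},\qquad B(X)=\frac{\omega\,V(X)}{k(k-1)} .
\]
Let $G$ be the group of maps $s:x\mapsto e^\tau x+c$ of $\R^d$. It acts on
configurations and on measures, and $ds=d\tau\,dc$ is right invariant. With
$\varrho$ the bounded Lipschitz metric on probability measures, put
\[
\mathfrak d_0(X)=\varrho(\mu_X,\ph^2)+|B(X)-1|,\qquad
\mathfrak d(X)=\inf_{s\in G}\mathfrak d_0(sX).
\]
The next lemma is a stability version of the argument by which \eqref{fhls} is
proved in \cite{FHLS}.

\begin{lemma}\label{shape}
Let $\Psi_N\in H^1(\R^{dN})$ be symmetric, with $\int B|\Psi_N|^2=1$ and
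$\int|\nabla\Psi_N|^2\le N+o(N)$. Then $\mathfrak d(X)\to0$ in probability
with respect to $B|\Psi_N|^2dX$.
\end{lemma}

\noindent\textbf{Proof.}
The Fefferman--de la Llave formula states that
$w(x-y)=\int1_b(x)1_b(y)\,d\nu(b)$. Here $b$ is the ball of centre $a$ and
radius $r$, and $d\nu=c\,r^{-d-3}dr\,da$. Let $Z$ consist of $k$ points, and
let $\psi\ge0$ with $\|\psi\|=1$. Let $n_b$ be the number of points of $Z$ in
$b$. Put $n_b'=(n_b-1)_+$ and $m_b=\int_b\psi^2$. Then
\begin{gather*}
\frac\omega2\int(n_b'/k)^2d\nu\le B(Z),\\
\int m_b(n_b-n_b')\,d\nu\le C\int\frac{\psi(y)^2\,dy}{\operatorname{dist}(y,Z)^2}
\le Ck^{2/d}\|\nabla\psi\|^2 .
\end{gather*}
The last step uses rearrangement and Hardy's inequality: the symmetric
decreasing rearrangement of $\operatorname{dist}(y,Z)^{-2}$ is at most
$k^{2/d}|y|^{-2}$. Expanding the square, we find with $\eta_k=Ck^{2/d-1}$ that
\begin{align}
\mathcal E(\psi,Z)&:=(1+\eta_k)\|\nabla\psi\|^2-\omega D(\psi^2,\mu_Z)+B(Z)\notag\\
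&\ge\Big(\|\nabla\psi\|^2-\frac\omega2D(\psi^2,\psi^2)\Big)
+\frac\omega2\int(m_b-n_b'/k)^2d\nu .\label{square}
\end{align}
Both terms in the last line are nonnegative.

Suppose that $k\to\infty$, $B(Z_k)=1$ and $\mathcal E(\psi_k,Z_k)\to0$. By
Hardy's inequality, $\|\nabla\psi_k\|$ stays away from zero. By
\eqref{square}, $D(\psi_k^2,\psi_k^2)=\int m_b^2\,d\nu$ is bounded, and hence
so is $\|\nabla\psi_k\|$. Also by \eqref{square}, $\psi_k$ is minimizing. After
translations and passing to a subsequence, $\psi_k\to\psi=a^{d/2}\ph(a\,\cdot)$
in $H^1$, and $\mu_{Z_k}(b)\to\int_b\psi^2$ for almost every $b$. Hence
$\mu_{Z_k}\to\psi^2$ weakly. By Hardy's inequality, $w*\psi_k^2\to w*\psi^2$
uniformly. So $\mathcal E(\psi_k,Z_k)\to a^2-2a^2+1$, which gives $a=1$ and
$\mathfrak d(Z_k)\to0$.

By scaling, for each $\delta>0$ there is therefore $c_\delta>0$ such that
$\mathcal E(\psi,Z)\ge c_\delta B(Z)1_{\{\mathfrak d(Z)\ge\delta\}}$ for all
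large $k$. Apply this with $Z=(x_2,\dots,x_N)$ and with $\psi$ proportional to
$|\Psi_N(\cdot,Z)|$, and integrate over $Z$. By symmetry,
\[
c_\delta\int_{\{\mathfrak d(Z)\ge\delta\}}B(Z)|\Psi_N|^2
\le\frac{1+\eta_{N-1}}N\int|\nabla\Psi_N|^2-2+1\le o(1).
\]
Finally, $B(X)\ge(1-2/N)B(Z)$, and $B(X)$, $B(Z)$ have the same expectation.
So $\int|B(X)-B(Z)||\Psi_N|^2\le4/N$. Since $\mu_X$ and $\mu_Z$ differ by at
most $2/N$ in total variation, we may replace $Z$ by $X$. \hfill$\Box$

\subsection{Operators on Fock space}

Put $\ep=N^{-1/2}$ and $\Omega=\ph^{\otimes N}$. For real $f$ with
$\int f\ph^2=0$ let $\ell(f)=\ep\sum_if(x_i)$. The kernel
$\tilde w(x,y)=\omega w(x-y)-U(x)-U(y)+2$ has zero mean against $\ph^2$ in each
variable. With $\tilde V=(N-1)^{-1}\sum_{i<j}\tilde w(x_i,x_j)$ we have
\begin{equation}\label{H0}
H^0:=-\Delta-NB=\sum_ih_i-\tilde V,\qquad B=1+\ep\,\ell(U-2)+\ep^2\tilde V .
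\end{equation}

Let $\F$ be the bosonic Fock space over $L^2(\R^d)$, with number operator $\N$
and vacuum $|0\rangle$. Let $P$ be the projection onto $\F_\perp$, the Fock
space over $\ph^\perp$. We write $\mathfrak a(g)=a^*(g)+a(g)$ and
\[
\bT=1+d\Gamma(1-\Delta),\qquad\|\Phi\|_{\pm1}=\|\bT^{\pm1/2}\Phi\| .
\]
The corresponding Hilbert spaces are $\F^{\pm1}$. On $\F_\perp$ the form $\bT$
is comparable to $1+d\Gamma(h)$.

We use the excitation map of \cite{LNSS}. It sends a symmetric function
$\sum_k\ph^{\otimes(N-k)}\otimes_s\Phi_k$ to $(\Phi_k)_{k\le N}$, and is a
unitary map $\U$ onto the part $\N\le N$ of $\F_\perp$. For an $N$-particle
form $A$, let $A^\sharp$ be $\U A\U^*$, extended by zero to $\N>N$. The
substitution rules of \cite{LNSS}, see also \cite[Section 2.2]{BPS}, give the
following identities of forms on the part $\N\le N$ of $\F_\perp$:
$(\sum h_i)^\sharp=d\Gamma(h)$, and
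\begin{equation}\label{sharp}
\begin{split}
\ell(f)^\sharp&=\Big(a^*(f\ph)\sqrt{1-\ep^2\N}+\mathrm{h.c.}\Big)
+\ep\,d\Gamma(qfq),\\
\tilde V^\sharp&=\bK_1\frac{N-\N}{N-1}
+\Big(\bK_2\frac{\sqrt{(N-\N)(N-\N-1)}}{N-1}+\mathrm{h.c.}\Big)\\
&\qquad+\Big(\bK_3\frac{\sqrt{N-\N}}{N-1}+\mathrm{h.c.}\Big)+\frac{\bK_4}{N-1}.
\end{split}
\end{equation}
Here $\ph(x)\tilde w(x,y)\ph(y)$ is the kernel of $qKq$, and
\begin{align*}
\bK_1&=d\Gamma(qKq),&
\bK_2&=\tfrac12\iint\ph(x)\tilde w(x,y)\ph(y)\,a_x^*a_y^*,\\
\bK_3&=\iint\tilde w(x,y)\ph(y)\,a_x^*a_y^*a_x,&
\bK_4&=\tfrac12\iint\tilde w(x,y)\,a_x^*a_y^*a_ya_x .
\end{align*}
The Bogoliubov form on $\F_\perp$ is $\bH=d\Gamma(h)-\bK_1-\bK_2-\bK_2^*$.

\begin{lemma}\label{bounds}
Let $1\le M\le N$, and let $f$ be real and bounded with $\int f\ph^2=0$. If
$\Phi\in\F_\perp\cap\F^1$ has at most $M$ particles, then
\begin{gather*}
\big|\langle\Phi,((H^0)^\sharp-\bH)\Phi\rangle\big|
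+\big|\|\ell(f)^\sharp\Phi\|^2-\|\mathfrak a(f\ph)\Phi\|^2\big|
\le C\sqrt{M/N}\,\|\Phi\|_1^2,\\
\big|\langle\Phi,(B^\sharp-1)\Phi\rangle\big|
\le C\ep\|\Phi\|\|\Phi\|_1+C\ep^2\|\Phi\|_1^2 .
\end{gather*}
\end{lemma}

\noindent\textbf{Proof.}
For any $\Phi\in\F^1$ with exactly $k$ particles, Hardy's inequality gives
\begin{equation}\label{basic}
\iint|\tilde w|\,\|a_xa_y\Phi\|^2\le Ck\|\Phi\|_1^2,\qquad
\sup_x\int|\tilde w(x,y)|\ph(y)^2dy<\infty .
\end{equation}
The second bound and the Schur test show that $qKq$ is bounded. Apply the
Cauchy--Schwarz inequality with weight $|\tilde w|$ in each particle sector.
This shows that, on vectors with at most $M$ particles, the forms $\bK_1$,
$\bK_2$, $M^{-1/2}\bK_3$ and $M^{-1}\bK_4$ are bounded on $\F^1$, uniformly in
$M$. The coefficients of $\bK_1$ and $\bK_2$ in \eqref{sharp} are $1+O(M/N)$.
Also
\[
\|(\ell(f)^\sharp-\mathfrak a(f\ph))\Phi\|\le C\sqrt{M/N}\,\|(\N+1)^{1/2}\Phi\| .
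\]
Now use \eqref{H0} and \eqref{sharp}. \hfill$\Box$

\medskip
We call a family $g=(g_0,\dots,g_d)$ of real functions in $\ph^\perp$
\emph{admissible} if no nonzero element of the kernel in Lemma
\ref{hartree}(c) is orthogonal to all $g_j$. We then put
\[
\bH_g=\bH+\sum_j\mathfrak a(g_j)^2,\qquad e_g=\inf\operatorname{spec}\bH_g .
\]

\begin{lemma}\label{quadratic}
\begin{enumerate}
\item[(a)] If $g$ is admissible, then $c\bT-C\le\bH_g\le C\bT$. The number
$e_g$ is a simple eigenvalue, and the spectrum in $[e_g,e_g+1)$ is discrete.
\item[(b)] The infimum of $\bH$ over unit vectors is $-\beta\in[-\infty,0]$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
(a) We use \cite[Theorems 1 and 2]{NNS} in the following form. Let
$\mathsf h\ge c>0$ be a real self-adjoint operator, and let $k$ be real,
symmetric and bounded. Assume that $\|\mathsf h^{-1/2}k\mathsf h^{-1/2}\|<1$
and that $k\mathsf h^{-1/2}$ is Hilbert--Schmidt. Then
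\[
d\Gamma(\mathsf h)+\tfrac12\iint k(x,y)(a_x^*a_y^*+a_xa_y)
\]
is bounded below and unitarily equivalent to $d\Gamma(\xi)$ plus a constant.
Here $\xi\oplus\bar\xi=\mathcal V\left(\begin{smallmatrix}\mathsf h&k\\
k&\mathsf h\end{smallmatrix}\right)\mathcal V^*$, where $\mathcal V$ is bounded
and invertible and $\mathcal V\mathcal V^*-1$ is compact.

Up to a constant, $\bH_g$ has this form on $\F_\perp$, with the compact
operator $k=-qKq+2\sum_j|g_j\rangle\langle g_j|$ and $\mathsf h=h+k$. By Lemma
\ref{hartree}(c), $\mathsf h+k$ is nonnegative and has trivial kernel. Like
$\mathsf h-k=h$, it has essential spectrum $[1,\infty)$. So
$\mathsf h\pm k\ge c\,\mathsf h$, which is the norm condition. As in
\eqref{basic}, $|\iint KF|\le C\|\nabla_xF\|$ for $F\in H^1(\R^{2d})$. This
gives the Hilbert--Schmidt condition.

The block operator is bounded below by $c>0$, and also by $1$ minus a compact
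operator. Hence $\xi$ has both properties, and the spectral statements follow.
The hypotheses persist when $h$ is replaced by $(1-c)h$ with $c$ small. This
gives $\bH_g\ge c\bT-C$. The upper bound follows from the proof of Lemma
\ref{bounds}.

(b) Put $k=qKq$, so that $0\le2k\le h$ on $\ph^\perp$. In finite dimensions
$\bH$ is a system of harmonic oscillators, and its infimum is
\[
\tfrac12\Tr\Big(\big(h^{1/2}(h-2k)h^{1/2}\big)^{1/2}-h+k\Big)
=\frac1{2\pi}\int_0^\infty\Tr\big(\log(1-A_t)+A_t\big)dt .
\]
Here we used $\int_0^\infty\log\frac{t^2+a^2}{t^2+b^2}\,dt=\pi(a-b)$; this is
the familiar formula of the random phase approximation. If $h$ has an
orthonormal basis of real eigenvectors, we restrict to their finite spans and
pass to the limit. The infima converge by density in $\F^1$, and the integrals
converge by monotone convergence.

In general, let $h^\delta$ be a step function of $h$ with
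$h\le h^\delta\le(1+\delta)h$, and let $k^\delta=k/(1+\delta)$. The formula
holds for this pair. The eigenvalues of $A_t^\delta$ lie between
$(1+\delta)^{-2}$ and $1$ times those of $A_t$, so the integrals converge as
$\delta\to0$. The forms satisfy $\bH^\delta\ge(1+\delta)^{-1}\bH$ and converge
to $\bH$ on each vector, so the infima converge too. \hfill$\Box$

\medskip
Finally we need spaces in which perturbation theory can be iterated. With
$\langle x\rangle=(1+|x|^2)^{1/2}$ and $\bW=d\Gamma(\langle x\rangle)$, let
\[
\D^\pm=\{\Phi\in P\F^{\pm1}:\ e^{\lambda\bW}\Phi\in\F^{\pm1}
\text{ for some }\lambda>0\}.
\]

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(a)] Let $f$ be $U-2$, or a real polynomial with $\int f\ph^2=0$. The
operators $\N$, $a(f\ph)$, $a^*(f\ph)$ and $d\Gamma(qfq)$ preserve $\D^+$. The
operators $d\Gamma(h)$, $P\bK_j$ and $P\bK_j^*$ map $\D^+$ into $\D^-$. All
these maps are bounded from the norm with a given weight $\lambda$ to the norm
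with a sufficiently small weight.
\item[(b)] Let $g$ be admissible, with each $g_j/\ph$ a polynomial. Then the
normalized ground state $\Phi_0$ of $\bH_g$ lies in $\D^+$. For $z\le e_g$,
the operator $(\bH_g-z)^{-1}(1-|\Phi_0\rangle\langle\Phi_0|)$ maps $\D^-$ into
$\D^+$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
(a) Conjugation by $e^{\lambda\bW}$ multiplies $a_x^*$ by
$e^{\lambda\langle x\rangle}$ and $a_x$ by $e^{-\lambda\langle x\rangle}$. In
$\bK_j$, these factors either cancel or come with a factor $\ph$ in the same
variable. So the bounds obtained from \eqref{basic} persist for small complex
$\lambda$, with analytic dependence on $\lambda$. In $h$, the gradient becomes
$\nabla-\lambda\nabla\langle x\rangle$. On the $k$-particle sector, $P$ becomes
$(e^{\lambda\langle x\rangle}qe^{-\lambda\langle x\rangle})^{\otimes k}$, whose
norm in $\F^{\pm1}$ is at most $Ce^{C|\lambda|k}$. Since $\bW\ge\N$, this
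growth is absorbed by decreasing $\lambda$. The same is true of powers of $\N$
and of polynomial factors.

(b) We follow the method of Combes and Thomas \cite{CT}. On
$\F\cong\F(\mathbb C\ph)\otimes\F_\perp$ let
$\hat\bH=\bH_g+a^*(\ph)a(\ph)$. It has the same simple isolated ground state as
$\bH_g$, and $c\bT-C\le\hat\bH\le C\bT$. By the proof of (a), the conjugates
$\hat\bH_\lambda=e^{\lambda\bW}\hat\bH e^{-\lambda\bW}$ extend to an analytic
family of bounded maps $\F^1\to\F^{-1}$ near $\lambda=0$. For $z$ in a compact
subset of the resolvent set, $\hat\bH_\lambda-z$ is therefore invertible for
small $\lambda$. The identity
\[
(\hat\bH-z)^{-1}e^{-\lambda\bW}=e^{-\lambda\bW}(\hat\bH_\lambda-z)^{-1}
\]
holds for imaginary $\lambda$. By analytic continuation it holds for small
$\lambda>0$. So the resolvent maps $\D^-$ into $\D^+$. Cauchy integrals around
$e_g$ give the same for the eigenprojection and the reduced resolvent.
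\hfill$\Box$

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{main}}\label{proof1}

Write $\C=\C(d,N)$, and define $\beta_N$ by
\begin{equation}\label{betaN}
\C=\frac\omega{N-1}\Big(1-\frac{\beta_N}N\Big).
\end{equation}
Then $\C V=(N-\beta_N)B$, and
\[
H:=-\Delta-\C V=H^0+\beta_NB\ge0,\qquad
\beta_N=\langle\Omega,H\Omega\rangle\ge0 .
\]
We shall show that $\beta_N\to\beta<\infty$, and that $\beta_N$ has a complete
expansion in powers of $1/N$. Since $\omega/\C=(N-1)/(1-\beta_N/N)$, this gives
\eqref{expansion} with $b_0=\beta-1$.

\subsection*{A. Separation of variables}

Let $Y=\ep\sum_ix_i$ and $n=d(N-1)$. Write the component of $X$ in the subspace
$\{\sum x_i=0\}\cong\R^n$ as $R\theta$, with $\theta$ in the unit sphere $\bS$.
For $\Psi=R^{1-n/2}F(Y,R,\theta)$ we have
\begin{equation}\label{separate}
\langle\Psi,H\Psi\rangle=\iint\Big(\int_\bS|\nabla_{Y,R}F|^2d\theta
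+\frac{\mathfrak q(F)}{R^2}\Big)R\,dR\,dY,
\end{equation}
where
\[
\mathfrak q(\Theta)=\mathfrak t(\Theta)-\C\int_\bS V|\Theta|^2,\qquad
\mathfrak t(\Theta)=\int_\bS\Big(|\nabla\Theta|^2+\frac{(n-2)^2}4|\Theta|^2\Big).
\]
There is no Hardy inequality in the plane. So the quotient of
$\iint|\nabla f|^2R\,dR\,dY$ by $\iint|f|^2R^{-1}dR\,dY$ can be made
arbitrarily small. Taking $F=f(Y,R)\Theta(\theta)$, we see that
\begin{equation}\label{sphere}
\C=\inf_\Theta\frac{\mathfrak t(\Theta)}{\int_\bS V|\Theta|^2},\qquad
\mathfrak q\ge0 .
\end{equation}

Replace $V$ in this quotient by $\min(V,\Lambda_N)$, with a constant
$\Lambda_N$ so large that the infimum is at most $(1+e^{-N})\C$. The new
infimum is attained by a positive $C^1$ function $\Theta_N$. It is unique up to
a factor, and hence symmetric. We normalize it by
$\int_\bS B\Theta_N^2=N^{1/2}$ and put $u_N=R^{1-n/2}\Theta_N$. Then
\begin{equation}\label{uN}
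0\le-\Delta u_N\le(1+e^{-N})\C Vu_N\quad(R>0),\qquad
\mathfrak q(\Theta_N)\le e^{-N}N^{3/2}.
\end{equation}
On $\bS$ we have $\sum_{i<j}r_{ij}^2=N$. The inequality between the arithmetic
and harmonic means gives $B\ge\omega(N-1)/4$ there. So
\begin{equation}\label{L2}
\int_\bS\Theta_N^2\le CN^{-1/2}.
\end{equation}

Let $\mathbb E$ be the expectation for the probability measure
$N^{-1/2}B\Theta_N^2\,d\theta$ on $\bS$. Substituting $R=e^\tau$ and
$Y=N^{1/2}c$, we find for every Borel function $f\ge0$ that
\begin{equation}\label{haar}
\int fBu_N^2\,dX=N^{(d+1)/2}\,\mathbb E\int_Gf(s\theta)\,ds .
\end{equation}
Lemma \ref{shape} applies to $f(Y,R)u_N$, with $f$ chosen as before
\eqref{sphere} and suitably normalized. It shows that
\begin{equation}\label{prob}
\mathfrak d(\theta)\to0\quad\text{in probability under }\mathbb E .
\end{equation}

\subsection*{B. The limit of $\beta_N$}

We localize $u_N$ along the orbits of $G$, as in the method of collective
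coordinates. Let
\[
\phi_0=e^{-|x|^2}-\int e^{-|x|^2}\ph^2,\qquad
\phi_j=x^je^{-|x|^2}\quad(1\le j\le d),
\]
and let $J_\mu(s)=\int\phi(sx)\,d\mu(x)\in\R^{d+1}$. For $\mu=\ph^2$, this map
vanishes at the identity. Its derivative there has the entries
$-2\langle\phi_j\ph,\Lambda\ph\rangle$ and
$-2\langle\phi_j\ph,\pa_k\ph\rangle$. By parity and monotonicity, this matrix
is diagonal and invertible. In particular the family $g=\phi\ph$ is admissible.

Choose first a small ball $G_0$ around the identity, and then a small weak
neighbourhood $\mathcal O$ of $\ph^2$, such that the following hold.
\begin{enumerate}
\item[(i)] For $\mu\in\mathcal O$, the derivative of $J_\mu$ on $G_0$ is close
to the above matrix. So $J_\mu$ is uniformly bi-Lipschitz on $G_0$.
\item[(ii)] If $\mu\in\mathcal O$ and $s\mu\in\mathcal O$, then $s\in G_0$.
\item[(iii)] If $\mu_X\in\mathcal O$ and $N$ is large, then $B(X)\ge c$ and
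$R\ge1$.
\end{enumerate}
Property (ii) can be arranged because $\mu_k\to\ph^2$ and $s_k\mu_k\to\ph^2$
together force $s_k$ to tend to the identity.

Let $0\le\chi_0(\mu)\le1$ be a smooth function of finitely many moments
$\int f_i\,d\mu$, with $f_i\in C_0^\infty$. We take it supported in
$\mathcal O$ and equal to $1$ near $\ph^2$. Let $0\le\chi_1\le1$ be smooth,
supported in the unit ball of $\R^{d+1}$, and equal to $1$ on the ball of
radius $1/2$. For fixed $0<\kappa<1$ put
\[
\chi(X)=\chi_0(\mu_X)\,\chi_1\big(\sqrt\kappa\,\ell(\phi)\big),\qquad
\Sigma=\{X:\ \mu_X\in\mathcal O,\ \kappa|\ell(\phi)|^2\le1\}.
\]
Then $|\nabla\chi|^2\le C(\kappa+1/N)1_\Sigma$.

Note that $\ell(\phi)(sX)=N^{1/2}J_{\mu_X}(s)$. Every orbit satisfies
\[
|\{s:\ sX\in\Sigma\}|\le C(\kappa N)^{-(d+1)/2}.
\]
Indeed, by right invariance we may assume that $X\in\Sigma$, and then we use
(i) and (ii). If $\mathfrak d(X)$ is small, choose the representative $X$ of
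the orbit so that $\mathfrak d_0(X)$ is small. By (i), $J_{\mu_X}$ has a zero
$s_0$ close to the identity. For large $N$ we then have $\chi(sX)=1$ on a ball
of radius $c(\kappa N)^{-1/2}$ around $s_0$. Moreover, $\mathfrak d_0(sX)$ is
small whenever $sX\in\Sigma$. Thus \eqref{haar}, \eqref{prob} and (iii) give,
for large $N$,
\begin{equation}\label{mass}
c\kappa^{-(d+1)/2}\le\|\chi u_N\|^2\le\int_\Sigma(1+B)u_N^2
\le C\kappa^{-(d+1)/2},
\end{equation}
with $c,C$ independent of $\kappa$. They also give, for each $\delta>0$,
\begin{equation}\label{conc}
\int_{\Sigma\cap\{\mathfrak d_0>\delta\}}(1+B)u_N^2\to0 .
\end{equation}

Test \eqref{uN} with $\chi^2u_N$. A cut-off at infinity can be removed by
\eqref{mass}. We find that $\Psi_N=\chi u_N/\|\chi u_N\|$ lies in $H^1$, and
that $H_\kappa=H+\kappa^2|\ell(\phi)|^2$ satisfies
\begin{equation}\label{energy}
\langle\Psi_N,H_\kappa\Psi_N\rangle\le C_0\kappa+o(1),
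\end{equation}
with $C_0$ independent of $\kappa$. By \eqref{conc}, the expectations of $B$
and of $\int U\,d\mu_X$ in $\Psi_N$ tend to $1$ and $2$. Since
\[
\frac1N\sum_ih_i\le\frac HN+B+1-\int U\,d\mu_X,
\]
the vector $\Phi=\U\Psi_N$ satisfies $\|\Phi\|_1^2=o(N)$.

Next we localize in $\N$, as in \cite{LNSS}. Choose $M=M_N$ with
$\|\Phi\|_1^2+N^{1/2}\ll M\ll N$. Let $f_1^2+f_2^2=1$ be a smooth partition of
unity, with $f_1=1$ on $[0,1/2]$ and $f_1=0$ on $[1,\infty)$. The form
$H_\kappa^\sharp$ changes $\N$ by at most two, and
$0\le H_\kappa^\sharp\le C(\bT+N)$. Hence
\[
\Big|\langle\Phi,H_\kappa^\sharp\Phi\rangle
-\sum_{i=1}^2\langle f_i(\N/M)\Phi,H_\kappa^\sharp f_i(\N/M)\Phi\rangle\Big|
\le\frac{CN}{M^2}\to0 .
\]
We drop the nonnegative term $i=2$ and put $\Phi'=f_1(\N/M)\Phi$. Then
$\|\Phi-\Phi'\|\to0$. Lemma \ref{bounds} and \eqref{energy} give
\[
\langle\Phi',\bH_{\kappa g}\Phi'\rangle-o(1)\|\Phi'\|_1^2+(1+o(1))\beta_N
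\le C_0\kappa+o(1).
\]
By Lemma \ref{quadratic}(a) and $\beta_N\ge0$, both $\|\Phi'\|_1$ and $\beta_N$
are bounded. Therefore
\begin{equation}\label{bog}
\langle\Phi',\bH_{\kappa g}\Phi'\rangle+\beta_N\le C_0\kappa+o(1).
\end{equation}

Conversely, test $H^\sharp\ge0$ with fixed vectors having finitely many
particles. Lemmas \ref{bounds} and \ref{quadratic}(b) give
$\liminf\beta_N\ge\beta$, so $\beta$ is finite. Since
$\bH_{\kappa g}\ge\bH\ge-\beta$, \eqref{bog} gives
$\limsup\beta_N\le\beta+C_0\kappa$. As $\kappa$ was arbitrary,
\begin{equation}\label{limit}
\beta_N\to\beta .
\end{equation}

Now fix $\kappa$ with $C_0\kappa<1/2$. By \eqref{bog} and \eqref{limit},
\[
\limsup\,\langle\Phi',\bH_{\kappa g}\Phi'\rangle\le-\beta+\tfrac12
\le e_{\kappa g}+\tfrac12 .
\]
The spectral projection of $\bH_{\kappa g}$ for
$[e_{\kappa g},e_{\kappa g}+3/4]$ has finite rank. So no subsequence of
$\U\Psi_N$ tends weakly to zero. We claim that this implies
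\begin{equation}\label{overlap}
\liminf\int\Omega\,\chi u_N\,dX>0 .
\end{equation}
For real bounded $f$ with $\int f\ph^2=0$, let
$\Xi_f=\Omega\prod_j(1+i\ep f(x_j))$. Then
$|\Xi_f|\le e^{\|f\|_\infty^2/2}\Omega$, and $\U\Xi_f$ converges to
$\bigoplus_k(if\ph)^{\otimes k}/\sqrt{k!}$. These limits are total in
$\F_\perp$. Suppose that $\langle\Omega,\Psi_N\rangle\to0$ along a subsequence.
Since $\Psi_N\ge0$, all $\langle\Xi_f,\Psi_N\rangle$ would tend to zero, and
$\U\Psi_N$ would tend weakly to zero. Together with \eqref{mass}, this proves
\eqref{overlap}.

\subsection*{C. An almost exact ground state}

We now replace $\chi$ by a function of $Y$ and $R$ alone, for which the
separation \eqref{separate} is exact. We have
$Y=(\ell(x^1),\dots,\ell(x^d))$. Put
\[
\zeta=\ell(|x|^2-m)=\ep(R^2+|Y|^2-Nm),\qquad S=\tfrac12(|Y|^2+\zeta^2).
\]
A direct computation gives $(\Delta_Y+\pa_R^2+R^{-1}\pa_R)e^{-S}=We^{-S}$,
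where
\begin{equation}\label{W}
W=|Y|^2+4m\zeta^2-d-4m+\ep\zeta\,(4|Y|^2+4\zeta^2-2d-8).
\end{equation}
Hence \eqref{separate} becomes
\begin{equation}\label{HW}
\langle\Psi,(H+W)\Psi\rangle=\iint\Big(e^{-2S}\int_\bS|\nabla_{Y,R}(e^SF)|^2d\theta
+\frac{\mathfrak q(F)}{R^2}\Big)R\,dR\,dY .
\end{equation}
Functions in $C_0^\infty(\{R>0\})$ are dense among those $\Psi\in H^1$ for
which $|X|^3\Psi\in L^2$. So $H+W\ge0$ on this class.

Let $0\le\chi_2(R)\le1$ be smooth, equal to $0$ for $R\le1$ and to $1$ for
$R\ge2$. Put $\tilde\Psi_N=\chi_2e^{-S}u_N$. At fixed $Y$ we have
$R\,dR=\frac12N^{1/2}d\zeta$. Where $R^2\le Nm/4$ we have
$S\ge\frac14|Y|^2+cN$. Therefore
\[
\iint e^{-2S}(1+|W|)R\,dR\,dY\le CN^{1/2},\qquad
\iint\chi_2^2e^{-2S}\,\frac{dR}R\,dY\le CN^{-1/2}.
\]
By \eqref{L2} and the normalization of $\Theta_N$, the integral
$\int(1+|W|+B)\tilde\Psi_N^2$ is bounded. By \eqref{HW} and \eqref{uN},
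\begin{equation}\label{tiny}
\langle\tilde\Psi_N,(H+W)\tilde\Psi_N\rangle\le Ce^{-cN}.
\end{equation}
It follows that $\|\nabla\tilde\Psi_N\|^2\le CN$.

Next, $\int S\Omega^2$ is bounded. By Chebyshev's inequality and \eqref{mass},
the bound \eqref{overlap} remains true when the integral is restricted to
$\{S\le S_0\}$, for a large fixed $S_0$. On this set
$\chi_2e^{-S}\ge e^{-S_0}\chi$ for large $N$. Thus
$\tilde\Phi_N=\U\tilde\Psi_N$ satisfies, for large $N$,
\begin{equation}\label{three}
\|\tilde\Phi_N\|\le C,\qquad\|\tilde\Phi_N\|_1\le C/\ep,\qquad
\langle0|\tilde\Phi_N\rangle\ge c .
\end{equation}
In particular $\ep\tilde\Phi_N\to0$ weakly in $\F^1$.

\subsection*{D. The expansion}

Consider the functions of $\N$ in \eqref{sharp}, extended by zero to $\N>N$.
Each differs from its Taylor polynomial of degree $M$ in $\ep$ by at most
$\ep^{M+1}$ times a polynomial in $\N$. By \eqref{H0}, \eqref{W} and Lemma
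\ref{weights}(a), there are therefore operators $\bA_j,\bB_j:\D^+\to\D^-$,
independent of $N$, with the following property. For every $\Phi\in\D^+$ and
every $M$, we have in the norm of $\F^{-1}$
\begin{equation}\label{taylor}
\begin{split}
(H^0+W)^\sharp\Phi&=\sum_{j\le M}\ep^j\bA_j\Phi+O(\ep^{M+1}),\\
B^\sharp\Phi&=\sum_{j\le M}\ep^j\bB_j\Phi+O(\ep^{M+1}).
\end{split}
\end{equation}
Both $\bA_j$ and $\bB_j$ change $\N$ only by amounts of the same parity as $j$.
Moreover $\bB_0=1$ and $\bA_0=\bH_{g'}-d-4m$, where
\[
g'=\big(2\sqrt m\,(|x|^2-m)\ph,\ x^1\ph,\dots,x^d\ph\big).
\]
This family is admissible. Indeed, $\langle x^j\ph,\pa_j\ph\rangle=-1/2$ and
$\langle(|x|^2-m)\ph,\Lambda\ph\rangle=-m$, while the other pairings vanish by
parity.

Let $\Phi_0\in\D^+$ be the normalized ground state of $\bA_0$, and let
$-\gamma_0$ be its eigenvalue. For $j\ge1$ we solve, recursively,
\begin{equation}\label{recursion}
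(\bA_0+\gamma_0)\Phi_j=-\sum_{i=1}^j\bA_i\Phi_{j-i}
-\sum_{\substack{i+k+l=j\\ l<j}}\gamma_i\bB_k\Phi_l,\qquad\Phi_j\perp\Phi_0 .
\end{equation}
The right side lies in $\D^-$, and it contains $\gamma_j$ only in the term
$-\gamma_j\Phi_0$. So exactly one choice of $\gamma_j$ makes it orthogonal to
$\Phi_0$. Lemma \ref{weights}(b) then gives a unique $\Phi_j\in\D^+$. Since the
ground state is simple, $(-1)^\N\Phi_0=\pm\Phi_0$. The sequences
$\pm(-1)^{j+\N}\Phi_j$ and $(-1)^j\gamma_j$ also solve \eqref{recursion}. By
uniqueness, $\gamma_j=0$ for odd $j$.

It remains to compare this formal solution with $\beta_N$. Apply the
Cauchy--Schwarz inequality to the nonnegative form $H+W$. By \eqref{tiny},
\eqref{taylor} and \eqref{limit}, we get
\begin{equation}\label{pair}
\big\langle\tilde\Phi_N,\big((H^0+W)^\sharp+\beta_NB^\sharp\big)\Phi\big\rangle
=O(e^{-cN})\qquad\text{for each }\Phi\in\D^+ .
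\end{equation}
Insert \eqref{taylor} with $M=1$. By \eqref{three}, the remainder contributes
$O(\ep)$. The terms of order $\ep$ contribute $o(1)$, because
$\ep\tilde\Phi_N\to0$ weakly in $\F^1$. Hence
\begin{equation}\label{weak}
\langle\tilde\Phi_N,(\bA_0+\beta)\Phi\rangle\to0\qquad
\text{for each }\Phi\in\D^+ .
\end{equation}
Testing $(H+W)^\sharp\ge0$ with $\Phi_0$ gives $\beta\ge\gamma_0$. By Lemma
\ref{weights}(b), we may therefore choose $\Phi\in\D^+$ with
\[
(\bA_0+\beta)\Phi=|0\rangle-\langle\Phi_0|0\rangle\Phi_0 .
\]
Then \eqref{weak} and \eqref{three} show that
\begin{equation}\label{good}
\liminf|\langle\tilde\Phi_N,\Phi_0\rangle|>0 .
\end{equation}

For $M\ge1$ put $\Phi^{M}=\sum_{j\le M}\ep^j\Phi_j$ and
$\gamma^{M}=\sum_{j\le M}\ep^j\gamma_j$. By \eqref{taylor} and
\eqref{recursion},
\[
\big\|\big((H^0+W)^\sharp+\gamma^{M}B^\sharp\big)\Phi^{M}\big\|_{-1}
=O(\ep^{M+1}).
\]
Pair this with $\tilde\Phi_N$ and subtract it from \eqref{pair}. Using
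\eqref{three}, we obtain
\[
(\beta_N-\gamma^{M})\,\langle\tilde\Phi_N,B^\sharp\Phi^{M}\rangle=O(\ep^M).
\]
As in the proof of \eqref{weak}, the scalar product equals
$\langle\tilde\Phi_N,\Phi_0\rangle+o(1)$. By \eqref{good},
$\beta_N=\gamma^{M}+O(\ep^M)$ for every $M$. Thus the $\gamma_j$ are real,
$\gamma_0=\beta$, and
\[
\beta_N\sim\beta+\frac{\gamma_2}N+\frac{\gamma_4}{N^2}+\cdots .
\]
This proves \eqref{expansion}.

\subsection*{E. The lower bound for $b_0$}

Apply \eqref{separate} to $\Psi=\Omega$, and drop $\mathfrak q\ge0$. The left
side is $\beta_N$. The $Y$-derivatives contribute
$N^{-1}\|\sum_i\nabla_i\Omega\|^2=1$. For the $R$-derivative, expand
$\int|\pa_RF+2a\ep\zeta RF|^2R\,dR\ge0$ and integrate by parts. This gives, for
any $a>0$,
\[
\beta_N\ge1+\int\big(4a\ep\zeta+4a\ep^2R^2(1-a\zeta^2)\big)\Omega^2\,dX .
\]
Here $\ep^2R^2=m+\ep\zeta-\ep^2|Y|^2$. The moments of $\zeta$ and $Y$ under
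$\Omega^2$ are bounded, and $\int\zeta^2\Omega^2$ equals
$\varsigma:=\int(|x|^2-m)^2\ph^2$. So $\beta\ge1+4am(1-a\varsigma)$. The choice
$a=1/(2\varsigma)$ gives \eqref{b0}. \hfill$\Box$

\subsection{Proof of Theorem \ref{explicit}}\label{proof2}

We combine the vector fields of \cite{HHLT}, in a product ansatz like that of
\cite{Lun}, with the Hall--Post decomposition of the kinetic energy \cite{HP}.
The gain for $N\ge4$ comes from using only the relative kinetic energy of each
triple of particles.

Let $u\in C_0^\infty(\R^{dN})$. For a triple $I$ of particles, let $R_I$ be the
circumradius, and put
\begin{gather*}
V_I=\sum_{i<j\in I}r_{ij}^{-2},\qquad\rho_I^2=\sum_{i<j\in I}r_{ij}^2,\\
T_I=\frac13\sum_{i<j\in I}\int|(\nabla_i-\nabla_j)u|^2 .
\end{gather*}
Let $T=\int|\nabla u|^2$, $\mathcal X=\int V|u|^2$ and
$\mathcal Z=\sum_I\int R_I^{-2}|u|^2$. Each pair lies in $N-2$ triples, and
$\sum_{i<j}|(\nabla_i-\nabla_j)u|^2\le N|\nabla u|^2$. Hence
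\begin{equation}\label{HP}
\sum_IT_I\le\frac{N(N-2)}3\,T .
\end{equation}

In the variables of $I$ consider the vector fields
\[
\mathcal F_i=\sum_{j\in I\setminus\{i\}}\frac{x_i-x_j}{r_{ij}^2},\qquad
\mathcal G_i=\rho_I^{-2}\sum_{j\in I}(x_i-x_j),\qquad i\in I .
\]
By \cite[Lemmas 3.2, 3.3 and 3.6, and the proof of Proposition 4.1]{HHLT},
\begin{gather*}
\operatorname{div}\mathcal F=2(d-2)V_I,\qquad|\mathcal F|^2=2V_I+R_I^{-2},
\qquad R_I^{-2}\le9\rho_I^{-2},\\
\operatorname{div}\mathcal G=6(d-1)\rho_I^{-2},\qquad
|\mathcal G|^2=3\rho_I^{-2}.
\end{gather*}
Directly, $\mathcal F\cdot\mathcal G=9\rho_I^{-2}$. The three components of
each field sum to zero, and $T_I$ is the Dirichlet integral in exactly such
directions. So $T_I\ge\int(\operatorname{div}\mathcal H-|\mathcal H|^2)|u|^2$
for $\mathcal H=\alpha\mathcal F+\gamma\mathcal G$. With $\gamma=d-1-3\alpha$,
this yields
\begin{equation}\label{triple}
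T_I\ge\int\Big(2\alpha(d-2-\alpha)V_I
+\Big(\frac{\gamma^2}3-\alpha^2\Big)R_I^{-2}\Big)|u|^2 .
\end{equation}

First take $\alpha=(d-1)/(3+\sqrt3)$. Then $\gamma^2=3\alpha^2$ and
$6\alpha(d-2-\alpha)=(d-1)(d-4+\sqrt3)$. Summing \eqref{triple} over $I$ and
using \eqref{HP} gives the first bound in \eqref{new}.

Next take $\alpha=0$. The same summation gives
$\mathcal Z\le N(N-2)(d-1)^{-2}T$. By \cite[Proposition 4.1]{HHLT} we have
$(d-2)^2\mathcal X^2\le T(2\mathcal X+\mathcal Z)$. Therefore
\[
(d-2)^2\mathcal X^2-2\mathcal XT-\frac{N(N-2)}{(d-1)^2}\,T^2\le0,
\]
which is the second bound in \eqref{new}.

We now compare with \eqref{old}. For $d\ge3$,
\[
(d-1)(d-4+\sqrt3)-(d-2)^2=\sqrt3(d-1)-d>0 .
\]
For $N\ge4$ we have $N(N-2)<\frac32(N-1)(N-2)$. For $N=3$, put $k=d-2$. The
first term of \eqref{new} exceeds the second term of \eqref{old} exactly when
$(2k+\sqrt3-1)^2>4k^2+2k+1$, and this holds for $k\ge1$. So the improvement is
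always strict. \hfill$\Box$

\medskip
Finally we verify \eqref{upper}. The first bound follows from
$V\ge r_{12}^{-2}$ and the sharpness of Hardy's inequality. For the second,
take $\Theta=1$ in \eqref{sphere}, and use that the mean of $r_{12}^{-2}$ over
$\bS$ is $(n-2)/(2(d-2))$.

\end{document}
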